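# Normalizers of saturated fusion subsystems without subnormality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Henke constructed normalizers and centralizers of subnormal subsystems of saturated fusion systems. We determine exactly for which saturated subsystems her normalizer theorem holds: subnormality can be replaced by a local lifting condition that is both necessary and sufficient. The condition holds for subnormal subsystems, for subsystems whose centric radical subgroups stay centric, and, for example, for the 2-fusion system of $A_m$ inside that of $A_n$. We also obtain centralizers, $K$-normalizers, and a criterion for an arbitrary saturated subsystem to have a normalizer. The construction uses neither localities nor linking systems.

## 1. Introduction

Throughout, $\mathcal F$ is a saturated fusion system over a finite $p$-group $S$, and $\mathcal E$ is an **arbitrary** saturated subsystem over $T\le S$. We follow [AKO], but write morphisms on the right. A *normalizer* of $\mathcal E$ is a saturated subsystem of $\mathcal F$ in which $\mathcal E$ is normal and which contains every other such subsystem.

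### Known results

Puig constructed normalizers and $K$-normalizers of $p$-subgroups [AKO, §I.5]. Aschbacher constructed centralizers of normal subsystems, products of normal subsystems with $p$-groups [As1], and normalizers of components [As2]; see also [H1, H2]. Oliver [O2] constructed normalizers of sets of components and of certain other families of commuting subsystems. The strongest result known to me is Henke's theorem [H3] on subnormal subsystems, proved using regular localities.

Her formulas make sense for every $\mathcal E$. Put
$$N_S(\mathcal E)=\{s\in N_S(T): c_s|_T\in\operatorname{Aut}(\mathcal E)\},\qquad P_0=P\cap T\quad (P\le N_S(\mathcal E)).$$
Suppose $P_0\in\mathcal E^{cr}$. A **lift** of $\alpha\in\operatorname{Aut}_{\mathcal E}(P_0)$ to $P$ is a $p'$-element $\beta\in\operatorname{Aut}_{\mathcal F}(P)$ with $\beta|_{P_0}=\alpha$ and $[P,\beta]\le P_0$. For $T\le R\le N_S(\mathcal E)$, let $(\mathcal ER)_{\mathcal F}$ be the fusion system over $R$ generated by all lifts to subgroups of $R$.

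For $\operatorname{Aut}_{\mathcal E}(T)\le K\le\operatorname{Aut}(\mathcal E)$, define
$$N^K_{\mathcal F}(\mathcal E)=\langle(\mathcal ER)_{\mathcal F},\,N^K_{\mathcal F}(T)\rangle_R,\qquad R=N_S^K(T).$$
When $K=\operatorname{Aut}(\mathcal E)$, write $N_{\mathcal F}(\mathcal E)$ for this system and $N_{\mathcal F}(T,\mathcal E)$ for $N^K_{\mathcal F}(T)$. Call $\mathcal E$ *fully normalized* if $|N_S(\mathcal E)|$ is maximal among its $\mathcal F$-conjugates. Equivalently, $T$ is fully $\operatorname{Aut}(\mathcal E)$-normalized.

**Theorem (Henke [H3, Theorem 3]).** *If $\mathcal E$ is subnormal and fully normalized, then $N_{\mathcal F}(\mathcal E)$ is a normalizer of $\mathcal E$.*

She also proves that $(\mathcal ER)_{\mathcal F}$ is saturated and constructs centralizers, again for subnormal $\mathcal E$ [H3, Theorems 2, 4, 5].

### New results

**Definition.** Let $T\le R\le N_S(\mathcal E)$. Then $\mathcal E$ has **unique lifting in $R$** if the following hold for every $P\le R$ with $P_0\in\mathcal E^{cr}$, and every $p'$-element $\alpha\in\operatorname{Aut}_{\mathcal E}(P_0)$ with $[\operatorname{Aut}_P(P_0),\alpha]\le\operatorname{Inn}(P_0)$:

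- $\alpha$ has a lift to $P$;
- any two lifts of $\alpha$ to $P$ differ by an element of $\operatorname{Aut}_{Z(P_0)}(P)$.

The conditions imposed on $\alpha$ are clearly necessary for a lift to exist.

**Theorem A.** *Let $\operatorname{Aut}_{\mathcal E}(T)\le K\le\operatorname{Aut}(\mathcal E)$, $R=N_S^K(T)$ and $\mathcal N=N^K_{\mathcal F}(\mathcal E)$.*

*(a) $\mathcal E$ is an $\mathcal N$-invariant subsystem, $N_{\mathcal N}(T)=N^K_{\mathcal F}(T)$, and $C_{\mathcal N}(T)=C_{\mathcal F}(T)$. Moreover, $\mathcal N$ contains every saturated $\mathcal D\subseteq\mathcal F$ such that $\mathcal E$ is weakly normal in $\mathcal D$ and $\operatorname{Aut}_{\mathcal D}(T)\le K$.*

*(b) If $T$ is fully $K$-normalized, the following are equivalent:*

1. *$\mathcal N$ is saturated and $\mathcal E\trianglelefteq\mathcal N$;*
2. *$(\mathcal ER)_{\mathcal F}$ is saturated;*
3. *$\mathcal E$ has unique lifting in $R$.*

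*In particular, for fully normalized $\mathcal E$, the system $N_{\mathcal F}(\mathcal E)$ is a normalizer of $\mathcal E$ if and only if $\mathcal E$ has unique lifting in $N_S(\mathcal E)$.*

There is a convenient sufficient condition. For fully centralized $Q\le S$, let $\operatorname{Aut}^*_{\mathcal F}(Q)$ consist of the $\alpha\in\operatorname{Aut}_{\mathcal F}(Q)$ that extend to some $a\in\operatorname{Aut}_{\mathcal F}(QC_S(Q))$ with $[C_S(Q),a]\le Z(Q)$. An isomorphism between fully centralized subgroups extends to their products with their centralizers, so it matches these groups. We may therefore define $\operatorname{Aut}^*_{\mathcal F}(Q)\trianglelefteq\operatorname{Aut}_{\mathcal F}(Q)$ for all $Q$ by conjugation.

Call $\mathcal E$ **well embedded** if
$$O^p(\operatorname{Aut}_{\mathcal E}(Q))\le\operatorname{Aut}^*_{\mathcal F}(Q)\quad\text{for all }Q\in\mathcal E^{cr}.$$
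This is the extension condition from the definition of normality, imposed on $\mathcal E^{cr}$, with no invariance or strong closure assumed. It passes to $\mathcal F$-conjugates of $\mathcal E$.

**Theorem B.** *(a) A well embedded subsystem $\mathcal E$ has unique lifting in $N_S(\mathcal E)$.*

*(b) Suppose $\mathcal E\subseteq\mathcal F_n\subseteq\dots\subseteq\mathcal F_0=\mathcal F$ and $\mathcal E^{cr}\subseteq\mathcal F_n^c$. Suppose each $\mathcal F_{i+1}$ is either normal in $\mathcal F_i$, or equals $N^L_{\mathcal F_i}(X)$ for some $X\le T$ and $L\le\operatorname{Aut}(X)$ with $X$ fully $L$-normalized in $\mathcal F_i$. Then $\mathcal E$ is well embedded.*

Henke's theorem is the case where all steps are normal and $\mathcal F_n=\mathcal E$. Already $n=0$ gives a normalizer for every fully normalized $\mathcal E$ with $\mathcal E^{cr}\subseteq\mathcal F^c$. Section 8 gives well embedded proper simple subsystems of simple systems. It also shows that the hypothesis $X\le T$ cannot be dropped.

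A saturated subsystem $\mathcal B$ over $X$ *commutes* with $\mathcal E$ if $\mathcal B\subseteq C_{\mathcal F}(T)$ and $\mathcal E\subseteq C_{\mathcal F}(X)$.

**Theorem C.** *Suppose some fully normalized conjugate $\mathcal E'$ of $\mathcal E$ has unique lifting in $N_S(\mathcal E')$.*

*(a) There is a largest subgroup $C_S(\mathcal E)$ among the $X\le S$ with $\mathcal E\subseteq C_{\mathcal F}(X)$.*

*(b) If $|C_S(\mathcal E)|$ is maximal among the conjugates of $\mathcal E$, then*
$$C_{\mathcal F}(\mathcal E):=\langle O^p(\operatorname{Aut}_{C_{\mathcal F}(T)}(P)):P\le C_S(\mathcal E)\rangle_{C_S(\mathcal E)}$$
*is the largest saturated subsystem commuting with $\mathcal E$.*

*(c) If $\mathcal E$ is fully normalized, then (b) applies and $C_{\mathcal F}(\mathcal E)\trianglelefteq N_{\mathcal F}(\mathcal E)$.*

The next theorem covers all normalizers, whether or not they are given by Henke's formula. A **$p$-extension** of $\mathcal E$ is a saturated system over a group $R\trianglerighteq T$ that contains $\mathcal E$ as a subsystem of $p$-power index.

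**Theorem D.** *$\mathcal E$ has a normalizer in $\mathcal F$ if and only if $\mathcal F$ contains a largest $p$-extension $\mathcal G$ of $\mathcal E$, over $R$ say, and*
$$\mathcal M_R=\langle O^p(\operatorname{Aut}_{N_{\mathcal F}(T,\mathcal E)}(P)):T\le P\le R\rangle_R$$
*is saturated. The normalizer is then $\langle\mathcal G,\mathcal M_R\rangle$.*

**Corollary E.** *Suppose $\mathcal E$ is fully normalized and is joined to $\mathcal F$ by a chain of weakly normal inclusions. Then there is a largest saturated subsystem of $\mathcal F$ in which $\mathcal E$ is weakly normal.*

We do not generalize the statements of [H3] about localities. The equality $E(N_{\mathcal F}(\mathcal E))=E(\mathcal F)$ proved there fails in our generality, by Example 8.1.

## 2. Tools

Except in (T5), the fusion systems in this section are saturated.

**(T1)** [AKO, I.2.5, I.2.6] Fully centralized subgroups, in particular centric ones, are receptive. A fully normalized $Q$ is fully centralized and fully automized. For each conjugate $Q'$ of such a $Q$, some morphism $N_S(Q')\to N_S(Q)$ takes $Q'$ to $Q$.

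**(T2)** [BLO, A.10] Every morphism is a composite of restrictions of automorphisms of fully normalized members of $\mathcal F^{cr}$. Hence $\mathcal F$ is generated over $S$ by $p'$-automorphisms of members of $\mathcal F^{cr}$.

**(T3)** [AKO, I.5.2, I.5.5] Let $X$ be fully $L$-normalized. Then $N^L_{\mathcal F}(X)$ is saturated, $X$ is receptive, and $\operatorname{Aut}_S(X)\cap L$ is Sylow in $\operatorname{Aut}_{\mathcal F}(X)\cap L$. For each $\varphi\in\operatorname{Hom}_{\mathcal F}(X,S)$ there is a morphism $\psi$ on $X\varphi\cdot N_S^{L^\varphi}(X\varphi)$ with $\varphi\psi\in L$.

**(T4)** [AKO, I.7.4] Let $\mathcal G$ be a system over $R$, and let $\mathfrak{hyp}(\mathcal G)\le U\le R$. Then $\mathcal G_U=\langle O^p(\operatorname{Aut}_{\mathcal G}(P)):P\le U\rangle_U$ is the unique saturated subsystem of $p$-power index over $U$. It is normal if $U\trianglelefteq R$.

**(T5)** [BCGLO1, 2.2], [AKO, I.3.10] Let $\mathcal G$ be any fusion system over $R$, generated by morphisms between members of a conjugation-closed set $\mathcal H$. Suppose each member of $\mathcal H$ has a fully automized receptive conjugate. Suppose each centric subgroup outside $\mathcal H$ has a conjugate $P$ with $\operatorname{Out}_R(P)\cap O_p(\operatorname{Out}_{\mathcal G}(P))\ne1$. Then $\mathcal G$ is saturated.

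**(T6)** [BLO, A.8] If $Q\trianglelefteq P$, $Q$ is centric, and morphisms $\varphi,\varphi'$ on $P$ agree on $Q$, then $\varphi'=c_z\varphi$ for some $z\in Z(Q)$.

**(T7)** [AKO, I.4.5, I.4.6] A subgroup is normal in $\mathcal F$ if and only if it has a central series of strongly closed subgroups. It then lies in every member of $\mathcal F^{cr}$.

**(T8)** Let $Y$ be a Sylow $p$-subgroup of a finite group $G$.

- (a) (Puig; see [BCGLO2, 2.2]) $Y\cap O^p(G)$ is generated by the groups $[X,g]$, where $X\le Y$ and $g\in N_G(X)$ is a $p'$-element.
- (b) (Alperin [Al]) If $W,W^g\le Y$, then $g=g_1\cdots g_k$, where all $W_i=W^{g_1\cdots g_i}$ lie in $Y$, and each $g_i$ either lies in $Y$ or is a $p'$-element normalizing a subgroup of $Y$ that contains $W_{i-1}$.

Form (b) follows from the usual one because $N_G(H)=O^p(N_G(H))N_Y(H)$ for a tame intersection $H$.

We also use three elementary facts.

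- A $p'$-automorphism $a$ of a $p$-group $P$ satisfies $[P,a,a]=[P,a]$. Hence the automorphisms trivial on both $Q\trianglelefteq P$ and $P/Q$ form a $p$-group.
- If a $p'$-automorphism extends to an automorphism $b$ of a larger group, some power of $b$ is an extension of $p'$-order.
- If $P,X\le S$, $P$ normalizes $X$, and $X\not\le P$, then $N_X(P)\not\le P$.

## 3. The upper bound

In the next two lemmas, $\mathcal E$ is weakly normal in a saturated system $\mathcal D$ over $R$. Both are known for normal subsystems ([AOV, 1.20(d)] and [As2, 1.3.2]).

By the Frattini and invariance conditions, $\mathcal D$-isomorphisms between subgroups of $T$ preserve $\mathcal E^{cr}$, $\operatorname{Aut}_{\mathcal E}(-)$ and $\operatorname{Aut}^*_{\mathcal E}(-)$. By (T1) and strong closure, fully $\mathcal D$-normalized subgroups of $T$ are fully $\mathcal E$-normalized. For $P\le R$ put
$$B_{\mathcal D}(P)=\{\beta\in\operatorname{Aut}_{\mathcal D}(P):[P,\beta]\le P_0,\ \beta|_{P_0}\in\operatorname{Aut}_{\mathcal E}(P_0)\}.$$
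This is a normal subgroup of $\operatorname{Aut}_{\mathcal D}(P)$ containing $\operatorname{Aut}_T(P)$.

**Lemma 3.1.** *If $P\in\mathcal D^{cr}$, then $P_0\in\mathcal E^{cr}$.*

*Proof.* By (T1) we may assume $P_0$ is fully $\mathcal D$-normalized. Let $X$ be the preimage of $O_p(\operatorname{Aut}_{\mathcal E}(P_0))$ in $N_T(P_0)$. It is normalized by $P$.

The elements of $B_{\mathcal D}(P)$ that restrict into $O_p(\operatorname{Aut}_{\mathcal E}(P_0))$ form a normal $p$-subgroup of $\operatorname{Aut}_{\mathcal D}(P)$ containing $\operatorname{Aut}_X(P)$. Since $P$ is centric and radical, $N_X(P)\le P$. Hence $X=P_0$. As $P_0$ is fully $\mathcal E$-normalized, this says that $P_0\in\mathcal E^{cr}$. ∎

**Lemma 3.2.** $\mathcal D=\langle(\mathcal ER)_{\mathcal D},N_{\mathcal D}(T)\rangle$.

*Proof.* We show by induction on $|T:P_0|$ that every morphism with domain $P$ lies in the right side. This is clear if $P_0=T$. By (T2), it remains to treat automorphisms of a fully normalized $P\in\mathcal D^{cr}$ with $P_0<T$.

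Let $B=B_{\mathcal D}(P)$ and $Y=B\cap\operatorname{Aut}_R(P)\in\operatorname{Syl}_p(B)$. The Frattini argument gives
$$\operatorname{Aut}_{\mathcal D}(P)=O^p(B)\,N_{\operatorname{Aut}_{\mathcal D}(P)}(Y).$$
By Lemma 3.1, $O^p(B)$ is generated by lifts. Since $\operatorname{Aut}_T(P)\le Y$, each automorphism normalizing $Y$ extends to $PN_T(P)$. As $N_T(P)>P_0$, induction applies to the extension. ∎

**Proof of Theorem A(a).** A $p'$-automorphism in $\mathcal E$ of $Q\in\mathcal E^{cr}$ is its own lift to $Q$. So $\mathcal E\subseteq(\mathcal ER)_{\mathcal F}$ by (T2).

Each generator of $\mathcal N$ acts on subgroups of $T$ as $\varphi\alpha$, with $\varphi$ in $\mathcal E$ and $\alpha\in K\cap\operatorname{Aut}_{\mathcal F}(T)$. Since $K\le\operatorname{Aut}(\mathcal E)$, so does every morphism of $\mathcal N$. Hence $\mathcal E$ is $\mathcal N$-invariant and $\operatorname{Aut}_{\mathcal N}(T)\le K$. This gives $N_{\mathcal N}(T)=N^K_{\mathcal F}(T)$ and $C_{\mathcal N}(T)=C_{\mathcal F}(T)$.

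A system $\mathcal D$ as in the statement is over some $U\le R$. We have $(\mathcal EU)_{\mathcal D}\subseteq(\mathcal ER)_{\mathcal F}$ and $N_{\mathcal D}(T)\subseteq N_{\mathcal F}^K(T)$, so Lemma 3.2 gives $\mathcal D\subseteq\mathcal N$. ∎

## 4. Well embedded subsystems

**Lemma 4.1.** *Let $Q$ be fully $\mathcal F$-normalized and $V=QC_S(Q)$. If $\gamma\in\operatorname{Aut}_{\mathcal F}(V)$, $[V,\gamma]\le Q$ and $\gamma|_Q\in\operatorname{Inn}(Q)$, then $\gamma\in\operatorname{Inn}(V)$.*

*Proof.* These $\gamma$ form a normal $p$-subgroup of $\operatorname{Aut}_{N_{\mathcal F}(Q)}(V)$. Since $V\trianglelefteq N_S(Q)$ and $N_{\mathcal F}(Q)$ is saturated, they are induced by elements of $N_S(Q)$. Such elements act on $Q$ as inner automorphisms, so they lie in $V$. ∎

**Lemma 4.2.** *Let $Q\trianglelefteq P\le S$, and let $\alpha\in\operatorname{Aut}^*_{\mathcal F}(Q)$ be a $p'$-element with $[\operatorname{Aut}_P(Q),\alpha]\le\operatorname{Inn}(Q)$. Then $\alpha$ extends to a $p'$-element $\beta\in\operatorname{Aut}_{\mathcal F}(P)$ with $[P,\beta]\le Q$. Such a $\beta$ is unique modulo $\operatorname{Aut}_{Z(Q)}(P)$.*

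*Proof.* By conjugating, assume $Q$ is fully normalized in $\mathcal F$ and $P$ is fully normalized in $N_{\mathcal F}(Q)$. Put $C=C_S(Q)$ and $V=QC$; then $V$ is centric. Extend $\alpha$ to a $p'$-element $a\in\operatorname{Aut}_{\mathcal F}(V)$ with $[V,a]\le Q$.

For $x\in P$, Lemma 4.1 gives $[c_x|_V,a]\in\operatorname{Inn}(V)$. So $a$ extends to a morphism $b$ on $PV$, and $xb\in xV$ for all $x\in PV$ because $C_S(V)\le V$. Thus $b$ is an automorphism, which we take of $p'$-order. Then $[PV,b]=[PV,b,b]\le Q$, and $\beta=b|_P$ is as required.

Let $\beta\kappa$ be another such extension. Then $\kappa$ is trivial on $Q$ and $P/Q$, so it lies in $O_p(\operatorname{Aut}_{N_{\mathcal F}(Q)}(P))$. Hence $\kappa=c_w|_P$ for some $w\in N_C(P)$. As $[w,b]\in Z(Q)$, the elements $\beta$ and $\kappa$ commute modulo $\operatorname{Aut}_{Z(Q)}(P)$. Since $\beta$ and $\beta\kappa$ are $p'$-elements and $\kappa$ is a $p$-element, $\kappa\in\operatorname{Aut}_{Z(Q)}(P)$. ∎

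**Lemma 4.3.** *If $\mathcal E\trianglelefteq\mathcal F$ and $Q\le T$, then every $p'$-element $\alpha\in\operatorname{Aut}^*_{\mathcal E}(Q)$ lies in $\operatorname{Aut}^*_{\mathcal F}(Q)$.*

*Proof.* Induct on $|T:Q|$. For $Q=T$ this is part of the definition of normality. Let $Q<T$. By the remarks opening Section 3, we may assume $Q$ is fully normalized in both $\mathcal F$ and $\mathcal E$. Put $C=C_S(Q)$.

We will find $U\in\mathcal E^c$ with $Q<U\le N_T(Q)$, normalized by $C$, and a $p'$-extension $a\in\operatorname{Aut}_{\mathcal E}(U)$ of $\alpha$, such that
$$[\operatorname{Aut}_C(U),a]\le\operatorname{Inn}(U),\qquad [C_U(Q),a]\le Z(Q).$$
This suffices. Indeed, $a\in\operatorname{Aut}^*_{\mathcal F}(U)$ by induction, as $\operatorname{Aut}^*_{\mathcal E}(U)=\operatorname{Aut}_{\mathcal E}(U)$. Lemma 4.2 extends $a$ to a $p'$-element $\beta\in\operatorname{Aut}_{\mathcal F}(UC)$ with $[UC,\beta]\le U$. Then $\beta$ normalizes $C$, and
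$$[C,\beta]=[C,\beta,\beta]\le[C_U(Q),a]\le Z(Q).$$

In both cases below, invariance shows that $[\operatorname{Aut}_C(U),a]\le\operatorname{Aut}_{\mathcal E}(U)$, and this commutator group acts trivially on $Q$.

*Case 1: $Q\notin\mathcal E^c$.* Take $U=QC_T(Q)$, and take $a$ with $[C_T(Q),a]\le Z(Q)$. Lemma 4.1, applied in $\mathcal E$, gives the remaining condition.

*Case 2: $Q\in\mathcal E^c$.* Here $[C,N_T(Q)]\le C\cap T=Z(Q)$. So the normal subgroup $\operatorname{Aut}^*_{\mathcal F}(Q)\cap\operatorname{Aut}_{\mathcal E}(Q)$ of $\operatorname{Aut}_{\mathcal E}(Q)$ contains the Sylow subgroup $\operatorname{Aut}_T(Q)$. By the Frattini argument, it suffices to treat $p'$-elements $\alpha$ normalizing $\operatorname{Aut}_T(Q)$. These extend to $U=N_T(Q)$. The first condition follows from (T6), and the second is trivial. ∎

**Lemma 4.4.** *Let $X$ be fully $L$-normalized, $\mathcal K=N^L_{\mathcal F}(X)$, and $X\le Q\le N^L_S(X)$. Then $\operatorname{Aut}^*_{\mathcal K}(Q)\le\operatorname{Aut}^*_{\mathcal F}(Q)$.*

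*Proof.* We may assume $Q$ is fully $\mathcal K$-centralized. Every $\mathcal K$-conjugate $Q'$ of $Q$ contains $X$, so $C_S(Q')\le N_S^L(X)$. It therefore suffices to show that $Q$ is fully $\mathcal F$-centralized.

Choose $\varphi$ with $Q\varphi$ fully $\mathcal F$-centralized, and take $\psi$ as in (T3) for $\varphi|_X$. Then $\psi$ is defined on $Q\varphi\,C_S(Q\varphi)$, and $\varphi\psi$ is a morphism of $\mathcal K$. Hence $|C_S(Q\varphi)|\le|C_S(Q\varphi\psi)|\le|C_S(Q)|$. ∎

**Proof of Theorem B.** Part (a) is Lemma 4.2.

For (b), let $Q\in\mathcal E^{cr}$. Each $X$ occurring in the chain is normal in the corresponding $\mathcal F_{i+1}$. By (T7) it is normal in $\mathcal E$, so $X\le Q$. Since $Q\in\mathcal F_n^c$, each $p'$-element of $\operatorname{Aut}_{\mathcal E}(Q)$ lies in $\operatorname{Aut}^*_{\mathcal F_n}(Q)$. Lemmas 4.3 and 4.4 carry it up the chain into $\operatorname{Aut}^*_{\mathcal F}(Q)$. ∎

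**Corollary 4.5.** *Let $T\le R\le N_S(\mathcal E)$. If $\mathcal E$ is normal in a saturated $\mathcal D$ with $(\mathcal ER)_{\mathcal F}\subseteq\mathcal D\subseteq\mathcal F$, then $\mathcal E$ has unique lifting in $R$.*

*Proof.* Theorem B gives unique lifting relative to $\mathcal D$. All lifts in $\mathcal F$ to subgroups of $R$ lie in $\mathcal D$. ∎

## 5. Products with $p$-groups

Fix $T\le R\le N_S(\mathcal E)$ and put $\mathcal G=(\mathcal ER)_{\mathcal F}$.

**Theorem 5.1.** *$\mathcal G$ is saturated if and only if $\mathcal E$ has unique lifting in $R$. In that case $\mathcal G$ is the unique $p$-extension of $\mathcal E$ over $R$ contained in $\mathcal F$.*

We will apply (T5) to $\mathcal H=\{P\le R:P_0\in\mathcal E^c\}$. This general plan follows [BCGLO2, O1, H1]. Those papers have either a linking system or an ambient system in which $\mathcal E$ is normal. Here Lemmas 5.4 and 5.5 take their place.

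### Special morphisms

Call a morphism **special** if it is a composite of restrictions of lifts to subgroups of $R$ and of automorphisms $c_t$ of $R$ with $t\in T$.

Special morphisms are closed under inversion and under conjugation by $R$. So each morphism of $\mathcal G$ has the form $\psi c_r$ with $\psi$ special and $r\in R$. A special $\psi$ satisfies $x\psi\in xT$ for all $x$ in its domain. By (T2), the special morphisms between subgroups of $T$ are exactly the morphisms of $\mathcal E$.

For $P\le R$ define the group
$$\Gamma(P)=\{(\beta,rT)\in\operatorname{Aut}(P)\times R/T:\ \beta c_r^{-1}\text{ is special}\}.$$
The first projection maps $\Gamma(P)$ onto $\operatorname{Aut}_{\mathcal G}(P)$, with kernel a $p$-group. We identify the kernel of the second projection with the group $\Gamma_0(P)$ of special automorphisms. In particular, every $p'$-automorphism in $\mathcal G$ is special.

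Define $\iota_P:N_R(P)\to\Gamma(P)$ by $\iota_P(x)=(c_x|_P,xT)$, and let $\Sigma(P)$ be its image. A special isomorphism $\varphi:P\to P'$ induces an isomorphism $\Gamma(P)\to\Gamma(P')$ by $(\beta,rT)^\varphi=(\varphi^{-1}\beta\varphi,rT)$. If $Q\trianglelefteq X$ and $\psi$ is special on $X$, then
$$\iota_{Q\psi}(x\psi)=\iota_Q(x)^\psi\qquad(x\in X).\tag{1}$$

If $Q\in\mathcal E^c$, then $\ker\iota_Q=Z(Q)$. So a group $X$ with $Q\le X\le N_R(Q)$ is the full preimage of $\iota_Q(X)$. Also $\iota_Q(X)\cap\operatorname{Aut}_{\mathcal E}(Q)=\operatorname{Aut}_{X_0}(Q)$. By (1), the image of such an $X$ under a special $\psi$ is determined by $\psi|_Q$.

### Necessity and uniqueness

Suppose $\mathcal G$ is saturated. Since its $p'$-automorphisms are special, $\mathfrak{hyp}(\mathcal G)\le T$ and $\mathcal G$ is a $p$-extension of $\mathcal E$. By (T4), $\mathcal E\trianglelefteq\mathcal G$. Corollary 4.5 now gives unique lifting.

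Let $\mathcal G'\subseteq\mathcal F$ be another $p$-extension over $R$. By Lemma 3.1, its $p'$-automorphisms of centric radical subgroups are lifts. So $\mathcal G'\subseteq\mathcal G$ by (T2). Conversely, Theorem B applied to $\mathcal E\trianglelefteq\mathcal G'$ shows that every automorphism having a lift in $\mathcal F$ has one in $\mathcal G'$. By uniqueness of lifts, $\mathcal G\subseteq\mathcal G'$.

**For the rest of this section, assume that $\mathcal E$ has unique lifting in $R$.** It remains to prove that $\mathcal G$ is saturated.

### Sylow properties

**Lemma 5.2.** *If $Q\in\mathcal E^c$ and $Y\le\Gamma(Q)$ is a $p$-subgroup, then $Y^\varphi\le\Sigma(Q\varphi)$ for some $\varphi\in\operatorname{Hom}_{\mathcal E}(Q,T)$.*

*Proof.* Induct on $|T:Q|$. The group $\Sigma(T)$ contains $\operatorname{Inn}(T)$ and maps onto $R/T$. So it is Sylow in $\Gamma(T)=\operatorname{Aut}_{\mathcal E}(T)\Sigma(T)$. This settles the case $Q=T$.

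Let $Q<T$. We may assume that $Q$ is fully $\mathcal E$-normalized, that $Y$ is Sylow, and that $Y\cap\operatorname{Aut}_{\mathcal E}(Q)=\operatorname{Aut}_T(Q)$. Put $Q_1=N_T(Q)$.

Let $(\psi c_r,rT)\in Y$, with $\psi$ in $\mathcal E$. Since $\operatorname{Aut}_T(Q)\trianglelefteq Y$, we have $\operatorname{Aut}_T(Q)^\psi=\operatorname{Aut}_T(Q\psi)$. So $\psi$ extends in $\mathcal E$ to $\psi_1$ on $Q_1$, and $(\psi_1c_r,rT)\in\Gamma(Q_1)$.

Let $Y_1$ consist of the elements of $\Gamma(Q_1)$ that restrict to elements of $Y$. We have shown that $Y_1$ maps onto $Y$, and the kernel is a $p$-group by (T6). Apply induction to $Y_1$ and restrict the resulting morphism to $Q$. ∎

For $P\in\mathcal H$ and $Q=P_0$, put
$$D(P)=\{\alpha\in\operatorname{Aut}_{\mathcal E}(Q):[\operatorname{Aut}_P(Q),\alpha]\le\operatorname{Inn}(Q)\}=N_{\operatorname{Aut}_{\mathcal E}(Q)}(\iota_Q(P)).$$
The two descriptions agree because $\iota_Q(P)\cap\operatorname{Aut}_{\mathcal E}(Q)=\operatorname{Inn}(Q)$. We have $D(P)\cap\operatorname{Aut}_T(Q)=\operatorname{Aut}_{N_T(P)}(Q)$. Call $P$ **good** if this group is Sylow in $D(P)$. Since $[P,N_T(P)]\le Q$, every $Q_1$ with $Q\le Q_1\le N_T(P)$ is normalized by $P$, and $(PQ_1)_0=Q_1$.

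Suppose $P$ is good and $Q\notin\mathcal E^{cr}$. Then $P$ has nontrivial fixed points on $O_p(\operatorname{Out}_{\mathcal E}(Q))$, so $O_p(D(P))>\operatorname{Inn}(Q)$. Hence
$$O_p(D(P))=\operatorname{Aut}_{Q^\bullet}(Q)\quad\text{for a subgroup }Q^\bullet\text{ with }Q<Q^\bullet\trianglelefteq N_T(P).\tag{2}$$

For $P,P'\in\mathcal H$, call an $\mathcal E$-isomorphism $\varphi:P_0\to P'_0$ *admissible for $(P,P')$* if $\iota_{P_0}(P)^\varphi=\iota_{P'_0}(P')$. In that case $D(P)^\varphi=D(P')$.

**Lemma 5.3.** *Let $P\in\mathcal H$. There is a good $P^*$ with an admissible map for $(P,P^*)$. For any such $P^*$, the admissible map $\chi$ can be chosen with $\iota_{P_0}(PN_T(P))^\chi\le\Sigma(P_0^*)$.*

*Proof.* Take $Y\in\operatorname{Syl}_p(D(P))$ and apply Lemma 5.2 to $Y\iota_{P_0}(P)$, obtaining $\varphi$. The preimage $P^*$ of $\iota_{P_0}(P)^\varphi$ is good. For the second assertion, use Sylow's theorem in $D(P^*)$ to adjust an admissible map so that it carries $\operatorname{Aut}_{N_T(P)}(P_0)$ into $\operatorname{Aut}_{N_T(P^*)}(P_0^*)$. ∎

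### Existence and uniqueness of special extensions

**Lemma 5.4.** *Let $Q\in\mathcal E^c$, $Q\trianglelefteq X\le R$ and $\varphi\in\operatorname{Hom}_{\mathcal E}(Q,T)$. If $\iota_Q(X)^\varphi\le\Sigma(Q\varphi)$, then $\varphi$ extends to a special morphism on $X$.*

*Proof.* Induct on $|T:X_0|$.

*Step 1: reduction to $Q=X_0$.* Since $\operatorname{Aut}_{X_0}(Q)^\varphi\le\operatorname{Aut}_T(Q\varphi)$, the map $\varphi$ extends in $\mathcal E$ to $\varphi_1$ on $X_0$. Given $x\in X$, choose $x'$ with $\iota_{Q\varphi}(x')=\iota_Q(x)^\varphi$. Then $x'$ normalizes $X_0\varphi_1$, which is the full preimage of $\iota_Q(X_0)^\varphi$. The element
$$\iota_{X_0}(x)^{\varphi_1}\,\iota_{X_0\varphi_1}(x')^{-1}$$
lies in $\operatorname{Aut}_{\mathcal E}(X_0\varphi_1)$ and is trivial on $Q\varphi$. By (T6) it is inner. Thus $\iota_{X_0}(X)^{\varphi_1}\le\Sigma(X_0\varphi_1)$, and we may replace $(Q,\varphi)$ by $(X_0,\varphi_1)$.

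Now write $P=X$. Then $\varphi$ is admissible for $(P,P')$, where $P'$ is the preimage of $\iota_Q(P)^\varphi$.

*Step 2: the case where $P$ is good and $\varphi\in D(P)$.* By (1), a special extension to $P$ of an element of $D(P)$ is an automorphism of $P$. So the elements of $D(P)$ that extend form a subgroup.

If $Q\in\mathcal E^{cr}$, this subgroup contains the Sylow subgroup $\operatorname{Aut}_{N_T(P)}(Q)$. It contains all $p'$-elements because lifts exist. Hence it is $D(P)$.

If $Q\notin\mathcal E^{cr}$, then $\varphi$ normalizes $\iota_Q(PQ^\bullet)$ by (2). It extends to $PQ^\bullet$ by induction.

*Step 3: the general case.* If $Q=T$, then $P=P'$ is good and Step 2 applies. Otherwise, use Lemma 5.3 to choose a good $P^*$ and maps $\chi$ for $(P,P^*)$ and $\chi'$ for $(P',P^*)$. By induction, they have special extensions to $PN_T(P)$ and $P'N_T(P')$, taking $P$ and $P'$ to $P^*$. By Step 2, $\chi^{-1}\varphi\chi'\in D(P^*)$ extends to $P^*$. Composing gives the required extension. ∎

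**Lemma 5.5.** *Let $Q\in\mathcal E^c$ and $Q\trianglelefteq X\le R$. If special morphisms $\psi,\psi'$ on $X$ agree on $Q$, then $\psi'=c_z\psi$ for some $z\in Z(Q)$.*

*Proof.* Induct on $|T:X_0|$. By (T6), and since $Z(X_0)\le Z(Q)$, we may assume $Q=X_0$. Write $P=X$. By (1), $P\psi=P\psi'$. So we must show:

> The kernel of the restriction map $\Gamma_0(P)\to D(P)$ is $Z:=\operatorname{Aut}_{Z(Q)}(P)$.

This assertion is invariant under special isomorphisms. By Lemmas 5.3 and 5.4, we may therefore assume $P$ is good. Put $N=N_T(P)$. Call $\gamma\in\Gamma_0(P)$ *extendable* if it has a special extension to $PQ_1$ for some $Q<Q_1\le N$.

*Step 1: $\Gamma_0(P)$ is generated by extendable elements together with, when $Q\in\mathcal E^{cr}$, the lifts to $P$ and $\operatorname{Aut}_N(P)$.*

For each special conjugate $P'$ of $P$, Lemmas 5.3 and 5.4 give a special morphism $\chi_{P'}$ on $P'N_T(P')$ taking $P'$ to $P$. Take $\chi_P=\mathrm{id}$. Every element of $\Gamma_0(P)$ is a product of maps $\chi_{P'}^{-1}\delta\chi_{P''}$. Here $P''=P'\delta$, and $\delta\in\operatorname{Aut}(W)$ for some $W\ge P'$ is either a lift, or some $c_t$ with $t\in T$ and $W=R$.

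If $W_0>P_0'$, then $N_{W_0}(P')>P_0'$. The product is then defined on $(P'N_{W_0}(P'))\chi_{P'}$, so it is extendable.

If $W_0=P'_0$, then $Q\in\mathcal E^{cr}$ and $P''=P'$. The product is then a lift to $P$, or is conjugation by an element of $Q=T$.

*Step 2: the case $Q\notin\mathcal E^{cr}$.*

Let $\gamma$ be extendable, with extension $\hat\gamma$ on $PQ_1$. By (1), (2) and Lemma 5.4, $\gamma|_Q$ has a special extension $\gamma'$ to $PQ_1Q^\bullet$. By induction, $\hat\gamma=c_z\gamma'|_{PQ_1}$ for some $z\in Z(Q)$. So $\gamma$ extends to a special automorphism of $PQ^\bullet$.

By Step 1, every element of $\Gamma_0(P)$ has such an extension. Induction applied to $PQ^\bullet$ finishes this case.

From now on, assume $Q\in\mathcal E^{cr}$. Define $B=B_{\mathcal F}(P)$ by the formula in Section 3, so that its $p'$-elements are exactly the lifts to $P$. Put
$$Y_0=\operatorname{Aut}_N(P),\qquad A=O^p(B)Y_0\le\Gamma_0(P).$$
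Lemma 5.4 and (1) give the following.

> $(*)$ If $Q\le Q_1\le N$ and a $p'$-element $d\in D(P)$ normalizes $\operatorname{Aut}_{Q_1}(Q)$, then $d$ extends to a special $p'$-automorphism of $PQ_1$. This extension normalizes $P$ and $Q_1$, and its restriction to $P$ is a lift of $d$.

*Step 3: $\Gamma_0(P)=A$.*

Let $\gamma$ be extendable, with extension $\hat\gamma$ on $PQ_1$. Then $\gamma|_Q$ conjugates $\operatorname{Aut}_{Q_1}(Q)$ into the Sylow subgroup $\operatorname{Aut}_N(Q)$ of $D(P)$. Factor $\gamma|_Q$ as in (T8)(b). Extend each factor, either by $(*)$ or as conjugation by an element of $N$.

The composite is a special morphism on $PQ_1$. It agrees with $\hat\gamma$ on $Q$, and it restricts on $P$ to an element of $A$. By induction, $\gamma\in ZA=A$. Now Step 1 gives $\Gamma_0(P)=A$.

*Step 4: $A\cap L=Z$, where $L$ is the kernel of $B\to D(P)$.*

The group $L$ is a $p$-group, $Y=LY_0$ is Sylow in $B$, and $L\cap Y_0=Z$. It suffices to prove $Y\cap O^p(B)\le Y_0$, since then $Y\cap A=Y_0$.

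By (T8)(a), we must show that $[W,b]\le Y_0$ whenever $W\le Y$ and $b\in N_B(W)$ is a $p'$-element. Enlarge $W$ to contain the normal subgroup $L\operatorname{Aut}_Q(P)$ of $B$. Then $W=L\operatorname{Aut}_{Q_1}(P)$ for some $Q\le Q_1\le N$.

By $(*)$, some lift of $b|_Q$ normalizes $\operatorname{Aut}_{Q_1}(P)$. By uniqueness of lifts, so does $b$. For $\kappa\in L$, the element $b^\kappa$ is another lift of $b|_Q$, so $[\kappa,b]\in Z$. Therefore, for $y\in\operatorname{Aut}_{Q_1}(P)$,
$$[\kappa y,b]=y^{-1}[\kappa,b]\,y^b\in Y_0.$$
This proves Step 4. Steps 3 and 4 together prove the lemma. ∎

### Saturation

**Lemma 5.6.** *Every $P\in\mathcal H$ has a $\mathcal G$-conjugate that is fully automized and receptive in $\mathcal G$.*

*Proof.* Put $Q=P_0$ and $\Delta=N_{\Gamma(Q)}(\iota_Q(P))$. Apply Lemma 5.2 to a Sylow subgroup of $\Delta$, and extend the resulting map to $P$ by Lemma 5.4. After replacing $P$ by its image, $\iota_Q(N_R(P))$ is Sylow in $\Delta$.

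Restriction to $Q$ maps $\Gamma(P)$ into $\Delta$. By Lemma 5.5, its kernel lies in $\Sigma(P)$. So $\Sigma(P)$ is Sylow in $\Gamma(P)$, and $P$ is fully automized. The kernel of $\Gamma(P)\to\operatorname{Aut}_{\mathcal G}(P)$ is a normal $p$-subgroup, so $\Sigma(P)$ is the full preimage of $\operatorname{Aut}_R(P)$.

Let $\varphi:P'\to P$ be a $\mathcal G$-isomorphism. To extend it to $N_\varphi\le R$, we may precompose with some $c_r$ and so assume that $\varphi$ is special. The previous paragraph gives $\iota_{P'}(N_\varphi)^\varphi\le\Sigma(P)$. Restricting, $\iota_{P'_0}(N_\varphi)^\varphi\le\Sigma(Q)$.

By Lemma 5.4, $\varphi|_{P'_0}$ has a special extension $\psi$ to $N_\varphi$. By Lemma 5.5, $c_z\psi$ extends $\varphi$ for some $z\in Z(P'_0)$. ∎

**Lemma 5.7.** *For every $Q\le T$, there is a special morphism $\psi$ on $N_R(Q)$ such that $Q\psi$ is fully $\mathcal E$-normalized.*

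*Proof.* Induct on $|T:Q|$; the case $Q=T$ is trivial. Choose a special $\psi$ on $N_R(Q)$ maximizing $|N_R(Q\psi)|$, and replace $Q$ by $Q\psi$. Put $N=N_R(Q)$. Then
$$N\psi=N_R(Q\psi)\quad\text{for every special }\psi\text{ on }N.\tag{3}$$
We show that $Q$ is fully $\mathcal E$-normalized.

We have $N_0>Q$ and $N\le N_R(N_0)$. By induction, some special $\psi$ on $N$ makes $N_0\psi$ fully $\mathcal E$-normalized. By (3), $C_T(N_0\psi)\le N_T(Q\psi)=N_0\psi$. Thus $N_0\in\mathcal E^c$.

Suppose $Q$ is not fully $\mathcal E$-normalized. By (T1), some $\mathcal E$-morphism $\chi$ on $N_0$ satisfies $N_0\chi<N_T(Q\chi)$. An element of $N_T(Q\chi)\setminus N_0\chi$ normalizing $N_0\chi$ induces a non-inner automorphism of it. So $p$ divides $|L:\operatorname{Inn}(N_0)|$, where $L$ is the stabilizer of $Q$ in $\operatorname{Aut}_{\mathcal E}(N_0)$.

It follows that $\iota_{N_0}(N)$ is properly contained in a Sylow subgroup $Y$ of $L\,\iota_{N_0}(N)$. Lemmas 5.2 and 5.4 give a special $\psi$ on $N$ with $Y^\psi\le\Sigma(N_0\psi)$. The preimage of $Y^\psi$ normalizes $Q\psi$ and properly contains $N\psi$. This contradicts (3). ∎

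**End of the proof of Theorem 5.1.** The set $\mathcal H$ is closed under $\mathcal G$-conjugacy, and $\mathcal G$ is generated by automorphisms of its members.

Let $P\in\mathcal G^c\setminus\mathcal H$. By Lemma 5.7, we may assume $P_0$ is fully $\mathcal E$-normalized. Then $C_T(P_0)\not\le P$, so some $x\in C_T(P_0)\setminus P$ normalizes $P$. The automorphism $c_x$ is trivial on $P_0$ and $P/P_0$, so it lies in $O_p(\operatorname{Aut}_{\mathcal G}(P))$. It is not inner, since $C_R(P)\le P$. By Lemma 5.6 and (T5), $\mathcal G$ is saturated. ∎

With Theorem B, this recovers the known product theorem [As1, H1], which we use below in the following form.

**Corollary 5.8.** *If $\mathcal E$ is normal in a saturated $\mathcal D$ over $R$, and $T\le U\le R$, then $(\mathcal EU)_{\mathcal D}$ is the unique $p$-extension of $\mathcal E$ over $U$ in $\mathcal D$.*

## 6. Gluing

The next theorem is a converse to Lemma 3.2. A related construction for localities appears in [GH].

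**Theorem 6.1.** *Let $\mathcal G$ be a $p$-extension of $\mathcal E$ over $R$, and let $\mathcal M$ be a saturated system over $R$ with $T\trianglelefteq\mathcal M$. Suppose*
$$(\mathcal G_U)^\mu=\mathcal G_{U\mu}\quad\text{for all }T\le U\le R,\ \mu\in\operatorname{Hom}_{\mathcal M}(U,R).\tag{4}$$
*Then $\mathcal D=\langle\mathcal G,\mathcal M\rangle$ is saturated and $\mathcal E\trianglelefteq\mathcal D$.*

*Proof.* By (T4), each $\mathcal G_U$ is a $p$-extension of $\mathcal E$, and $(\mathcal G_V)_U=\mathcal G_U$ for $U\le V$.

*A normal form.* Let $P\le R$ and $U=PT$. A $p'$-element $\gamma\in\operatorname{Aut}_{\mathcal G}(X)$ satisfies $[X,\gamma]\le T$, so it restricts to an automorphism of $X\cap U$ in $\mathcal G_U$. By (T2), every $\mathcal G$-morphism on $P$ therefore has the form $\psi c_r$ with $\psi$ in $\mathcal G_U$ and $r\in R$. Also, each member $P'$ of the $\mathcal G_U$-conjugacy class $[P]$ of $P$ satisfies $P'T=U$.

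By (4), the maps
$$\psi\mu,\qquad\psi\in\operatorname{Hom}_{\mathcal G_{PT}}(P,PT),\quad\mu\in\operatorname{Hom}_{\mathcal M}(PT,R),\tag{5}$$
are closed under composition. They include all morphisms of $\mathcal G$ and of $\mathcal M$, so they are all the morphisms of $\mathcal D$. By (4), the two factors can also be taken in the opposite order.

*Choice of a conjugate.* Let $\Lambda\le\operatorname{Aut}_{\mathcal M}(U)$ be the stabilizer of $[P]$. After conjugating in $\mathcal M$, assume $U$ is fully $\Lambda$-normalized in $\mathcal M$. Put $V=N_R^\Lambda(U)$. Then $U\le V$, and $N_R(P')\le V$ for all $P'\in[P]$. By (T3), $\operatorname{Aut}_V(U)$ is Sylow in $\Lambda$.

By the normal form in $\mathcal G_V$, the set $[P]$ is also a $\mathcal G_V$-conjugacy class. So we may assume $P$ is fully normalized in $\mathcal G_V$.

*$P$ is fully automized.* Put $A=\operatorname{Aut}_{\mathcal D}(P)$, $A_1=\operatorname{Aut}_{\mathcal G_V}(P)$ and $A_0=\operatorname{Aut}_{\mathcal G_U}(P)$. By (4) and (5), $A_0\trianglelefteq A$, and there is a surjective homomorphism
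$$\theta:\Lambda\to A/A_0,\qquad\mu\mapsto(\mu|_P\,\psi)A_0,$$
where $\psi:P\mu\to P$ is any $\mathcal G_U$-isomorphism. It maps $\operatorname{Aut}_V(U)$ onto $A_1/A_0$. Thus $|A:A_1|$ is prime to $p$. Since $\operatorname{Aut}_R(P)=\operatorname{Aut}_V(P)$ is Sylow in $A_1$, it is Sylow in $A$.

*$P$ is receptive.* Let $\varphi:P'\to P$ be a $\mathcal D$-isomorphism, and put $U'=P'T$ and $N=N_\varphi$. Write $\varphi=\mu|_{P'}\psi$, with $\mu:U'\to U$ in $\mathcal M$ and $\psi$ in $\mathcal G_U$.

For $x\in N$, the automorphism $\nu=\mu^{-1}c_x\mu$ of $U$ stabilizes $P'\mu$, so $\nu\in\Lambda$. Moreover,
$$\nu\theta=(\varphi^{-1}c_x\varphi)A_0\in A_1/A_0.$$
Hence $\operatorname{Aut}_N(U')^\mu\le\operatorname{Aut}_V(U)\ker\theta$. By Sylow's theorem, there is $\kappa\in\ker\theta$ with $\operatorname{Aut}_N(U')^{\mu\kappa}\le\operatorname{Aut}_V(U)$.

Since $\kappa|_P$ is in $\mathcal G_U$, so is $\kappa^{-1}\psi=\psi^\kappa(\kappa|_P)^{-1}$. We may therefore replace $(\mu,\psi)$ by $(\mu\kappa,\kappa^{-1}\psi)$.

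As $U$ is receptive in $\mathcal M$, the map $\mu$ now extends to $\hat\mu$ on $NU'$. We have $N\hat\mu\le N_R(P'\mu)\le V$ and $\operatorname{Aut}_{N\hat\mu}(P'\mu)^\psi\le\operatorname{Aut}_V(P)$. As $P$ is receptive in $\mathcal G_V$, the map $\psi$ extends to $N\hat\mu$. Hence $\varphi$ extends to $N$.

Thus $\mathcal D$ is saturated. Applying (4) and (5) to subgroups of $T$ shows that $\mathcal E$ is $\mathcal D$-invariant. The extension condition is inherited from $\mathcal E\trianglelefteq\mathcal G$. ∎

**Proof of Theorem A(b).** Theorem 5.1 shows that 2 and 3 are equivalent. Corollary 4.5 shows that 1 implies 3.

Assume 3. Put $\mathcal G=(\mathcal ER)_{\mathcal F}$ and $\mathcal M=N_{\mathcal F}^K(T)$; the latter is saturated by (T3). Both sides of (4) are $p$-extensions of $\mathcal E$ over $U\mu$ contained in $\mathcal F$. Since $\mathcal E$ has unique lifting in $U\mu\le R$, they are equal by Theorem 5.1. Theorem 6.1 now gives 1. ∎

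**Proof of Theorem D.** We begin with two observations.

(i) *If $\mathcal E\trianglelefteq\mathcal D\subseteq\mathcal F$, with $\mathcal D$ saturated over a subgroup of $R\le N_S(\mathcal E)$, then $N_{\mathcal D}(T)\subseteq\mathcal M_R$.* This follows from (T2) and (T7), applied to the saturated system $N_{\mathcal D}(T)$.

(ii) *If $\mathcal G$, over $R$, is the largest $p$-extension of $\mathcal E$ in $\mathcal F$, then (4) holds for every $\mu:U\to R$ in $N_{\mathcal F}(T,\mathcal E)$.* Indeed, $(\mathcal G_U)^\mu$ is a $p$-extension, so it lies in $\mathcal G$. By Corollary 5.8 it equals $\mathcal G_{U\mu}$.

Suppose $\mathcal G$ exists and $\mathcal M_R$ is saturated. By (ii) and Theorem 6.1, $\mathcal N=\langle\mathcal G,\mathcal M_R\rangle$ is saturated and $\mathcal E\trianglelefteq\mathcal N$. Let $\mathcal E\trianglelefteq\mathcal D\subseteq\mathcal F$, with $\mathcal D$ saturated over $U$. Corollary 5.8 gives $(\mathcal EU)_{\mathcal D}\subseteq\mathcal G$, so $U\le R$. By (i) and Lemma 3.2, $\mathcal D\subseteq\mathcal N$.

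Conversely, let $\mathcal N$ be a normalizer, over $R$. It contains every $p$-extension of $\mathcal E$ in $\mathcal F$. By Corollary 5.8, $\mathcal G=(\mathcal ER)_{\mathcal N}$ is the largest of them.

Let $T\le P\le R$, and let $\gamma$ be a $p'$-automorphism of $P$ in $N_{\mathcal F}(T,\mathcal E)$. By (ii), Theorem 6.1 applies to $\mathcal G_P$ and $\mathcal F_P(P\rtimes\langle\gamma\rangle)$. The resulting system lies in $\mathcal N$, so $\gamma$ does too. With (i), this gives $\mathcal M_R=N_{\mathcal N}(T)$, which is saturated. ∎

## 7. Centralizers and weakly subnormal subsystems

We use the following known result ([As1, Chapter 6], [H2]). *If $\mathcal E\trianglelefteq\mathcal F$, then the largest subgroup $C_S(\mathcal E)$ exists, and the formula in Theorem C defines a normal subsystem of $\mathcal F$.*

**Proof of Theorem C.** First suppose $\mathcal E=\mathcal E'$, and put $\mathcal N=N_{\mathcal F}(\mathcal E)$. Let $\mathcal E\subseteq C_{\mathcal F}(X)$. Then $X\le C_S(T)\le N_S(\mathcal E)$, and $QX\cap T=Q$ for $Q\in\mathcal E^{cr}$.

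Each $p'$-element of $\operatorname{Aut}_{\mathcal E}(Q)$ extends in $\mathcal F$ to an automorphism of $QX$ that is trivial on $X$. This extension is a lift, so it lies in $\mathcal N$. By (T2), $\mathcal E\subseteq C_{\mathcal N}(X)$.

Also $C_{\mathcal N}(T)=C_{\mathcal F}(T)$ by Theorem A(a). The quoted result for $\mathcal E\trianglelefteq\mathcal N$ now shows that $C_S(\mathcal E)$ exists and that $C_{\mathcal F}(\mathcal E)$ is saturated and normal in $\mathcal N$.

In general, (T3) gives an $\mathcal F$-morphism $\psi:N_S(\mathcal E)\to N_S(\mathcal E')$ with $\mathcal E^\psi=\mathcal E'$. For $X\le N_S(\mathcal E)$, we have $\mathcal E\subseteq C_{\mathcal F}(X)$ if and only if $\mathcal E'\subseteq C_{\mathcal F}(X\psi)$. So the preimage of $C_S(\mathcal E')$ is the largest such $X$. This proves (a), and shows that $|C_S(\mathcal E')|$ is maximal in the conjugacy class.

In (b), $\psi$ therefore maps $C_S(\mathcal E)$ onto $C_S(\mathcal E')$. It carries $C_{\mathcal F}(\mathcal E)$ onto $C_{\mathcal F}(\mathcal E')$, so $C_{\mathcal F}(\mathcal E)$ is saturated. It commutes with $\mathcal E$ by construction. Any saturated subsystem commuting with $\mathcal E$ is over a subgroup of $C_S(\mathcal E)$ and lies in $C_{\mathcal F}(T)$. By (T2), it lies in $C_{\mathcal F}(\mathcal E)$.

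In (c), $\psi$ is an isomorphism onto $N_S(\mathcal E')$. Thus $\mathcal E$ itself has unique lifting, and we may take $\mathcal E'=\mathcal E$. ∎

**Proof of Corollary E.** Recall that $O^{p'}(\mathcal A)$ is the smallest normal subsystem of a saturated system $\mathcal A$ over the same group. We use two further results.

- If $\mathcal A$ is weakly normal in $\mathcal B$, then $O^{p'}(\mathcal A)\trianglelefteq\mathcal B$ (Craven [Cr, Theorem A]).
- Given normal subsystems over $T_1$ and $T_2$, there is a subsystem over $T_1\cap T_2$ that is normal in both (Aschbacher [As1, Theorem 1]).

Apply the second result to $O^{p'}(\mathcal A)$ and $O^{p'}(\mathcal B)$. The subsystem it produces must be $O^{p'}(\mathcal A)$, so $O^{p'}(\mathcal A)\trianglelefteq O^{p'}(\mathcal B)$. Applying this along the given chain shows that $\mathcal E_1=O^{p'}(\mathcal E)$ is subnormal in $\mathcal F$.

Put $K=\operatorname{Aut}(\mathcal E)\le\operatorname{Aut}(\mathcal E_1)$. By Theorems A and B, $\mathcal N=N^K_{\mathcal F}(\mathcal E_1)$ is saturated and $\mathcal E_1\trianglelefteq\mathcal N$. It contains $\mathcal E=\langle\mathcal E_1,\operatorname{Aut}_{\mathcal E}(T)\rangle$, and $\operatorname{Aut}_{\mathcal N}(T)\le K$. So $\mathcal E$ is weakly normal in $\mathcal N$.

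If $\mathcal E$ is weakly normal in a saturated $\mathcal D\subseteq\mathcal F$, then so is $\mathcal E_1$, and $\operatorname{Aut}_{\mathcal D}(T)\le K$. Theorem A(a) gives $\mathcal D\subseteq\mathcal N$. ∎

## 8. Examples

**Example 8.1 (simple subsystems of simple systems).** Let $p=2$ and $6\le m\le n-2$, with $m$ even. Let $H=A_m\le G=A_n$ and $T\in\operatorname{Syl}_2(H)$. Choose $S\in\operatorname{Syl}_2(G)$ containing a Sylow subgroup of $N_G(T)$. The systems $\mathcal E=\mathcal F_T(H)$ and $\mathcal F=\mathcal F_S(G)$ are simple [As1, Chapter 16], so $\mathcal E$ is not subnormal. We show that it is well embedded.

Let $Q\in\mathcal E^{cr}$ have support $\Omega$. An odd-order $\alpha\in\operatorname{Aut}_{\mathcal E}(Q)$ is induced by an odd-order $a\in\operatorname{Sym}(\Omega)$. Since $Q$ is $\mathcal E$-centric, $C_{\operatorname{Alt}(\Omega)}(Q)=Z(Q)\times O$ with $|O|$ odd, and $O\trianglelefteq N_G(Q)$. Since
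$$C_{S_n}(Q)=C_{\operatorname{Sym}(\Omega)}(Q)\times\operatorname{Sym}(\Omega^c),$$
we have $[C_G(Q),a]\le Z(Q)O$.

Let $C\in\operatorname{Syl}_2(C_G(Q))$. Then $a$ normalizes $CO$, so some $a'\in aO$ normalizes $C$. Now $[C,a']\le C\cap Z(Q)O=Z(Q)$. Conjugating $QC$ into $S$ shows that $\alpha\in\operatorname{Aut}^*_{\mathcal F}(Q)$.

We can identify the normalizer. The support of $T$ is $\{1,\dots,m\}$, so $N_G(T)\le M:=(S_m\times S_{n-m})\cap A_n$. Hence $R=N_S(T)=N_S(\mathcal E)$ is Sylow in $M=HN_G(T)$, and $\mathcal E$ is fully normalized.

Put $\mathcal D=\mathcal F_R(M)$. Then $\mathcal E\trianglelefteq\mathcal D$ and $N_{\mathcal D}(T)=N_{\mathcal F}(T,\mathcal E)$. By Theorem 5.1 and Corollary 5.8, $(\mathcal ER)_{\mathcal D}=(\mathcal ER)_{\mathcal F}$. Lemma 3.2 gives
$$N_{\mathcal F}(\mathcal E)=\mathcal F_R\big((S_m\times S_{n-m})\cap A_n\big).$$

**Example 8.2 (some hypothesis is necessary).** Let $p=2$, $G=A_6\wr\langle t\rangle$ with $t$ of order 2, and $S=D\wr\langle t\rangle$ with $D\in\operatorname{Syl}_2(A_6)$. Let $H\cong A_6$ and $T\cong D$ be the diagonal subgroups. Put $\mathcal F=\mathcal F_S(G)$. Then $t$ is fully centralized, and $\mathcal E=\mathcal F_T(H)$ is a simple normal subsystem of $C_{\mathcal F}(t)$.

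Let $Z(D)=\langle z\rangle$ and $u=(z,1)$. Since $u$ centralizes $T$, we also have $\mathcal E=\mathcal F_T(H^u)$. Moreover $tt^u=(z,z)\in T$. So $H\times\langle t\rangle$ and $H^u\times\langle t^u\rangle$ give two $2$-extensions of $\mathcal E$ over the same group $T\langle t\rangle$. They are distinct, because their centers are $\langle t\rangle$ and $\langle t^u\rangle$.

By Corollary 5.8, $\mathcal E$ has no normalizer in $\mathcal F$. There is also no largest subgroup centralizing $\mathcal E$: it would contain $tt^u$, whereas $Z(\mathcal E)=1$. Thus the condition $X\le T$ in Theorem B cannot be omitted.
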